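\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ipd}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\title{On prescribing zero modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
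We study the scalings of a magnetic potential on $\R^3$ for which the Weyl-Dirac operator has a zero mode. Up to arbitrarily small errors, we show that they can form any set with $O(T^{3-\epsilon})$ elements below $T$. The magnetic field can be taken smooth, with all its derivatives in $L^{3/2}$. Thus the zero mode counting function obeys no general strong field asymptotic law in this class. Every finite set is realised exactly by a smooth compactly supported potential.
\end{abstract}

\section{Introduction}

A magnetic potential $A$ on $\R^3$, with field $B=\operatorname{curl}A$, determines the Weyl-Dirac operator
\[
\D_A=\sigma.(-i\nabla-A)
\]
on $L^2(\R^3,\mathbb C^2)$. Non-trivial elements of its kernel are called \emph{zero modes}. We say that $t>0$ is a \emph{critical scaling} of $A$ if $\D_{tA}$ has a zero mode, and we set
\[
N_A(T)=\sum_{0<t\le T}\dim\Ker\D_{tA}.
\]

Interest in zero modes began with the stability of matter (\cite{FLL}). Examples were found in \cite{LY}, \cite{E1} and \cite{ES}. Zero modes are known to be exceptional (\cite{BE}, \cite{E2}), and they can only occur when $\|B\|_{3/2}$ exceeds a threshold (\cite{FL}, with the sharp value in \cite{WZ}).

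Less is known for strong fields. Elton and Ta proved in \cite{ET} that
\begin{equation}\label{eq:ET}
N_A(T)\le C\|A\|_3^3\,T^3.
\end{equation}
The spectral flow grows like $T^2$ times the helicity (\cite{T}), and $N_A(T)\sim cT^2$ for the Erd\H{o}s-Solovej fields of non-zero flux (\cite{E3}). At the other extreme there are symmetric fields with no critical scalings (\cite{E4}; see also \cite{M}). In \cite{E4} Elton sets the goal of finding the leading order asymptotics of $N_A$ for general $A$. For a one-dimensional analogue the leading term can be delicate, but the growth is at most linear (\cite{ELP}).

Our main result shows that in three dimensions almost anything permitted by \eqref{eq:ET} occurs.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[\textup{(i)}] Let $\epsilon>0$ and let $\Omega_1,\Omega_2,\dots$ be disjoint open intervals in $(0,\infty)$, of which at most $C(1+T)^{3-\epsilon}$ meet $(0,T]$ for each $T$. There is a smooth potential $A\in L^3$, with all derivatives of order at least one in $L^{3/2}$, which has exactly one critical scaling in each $\Omega_j$ and no others.
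\item[\textup{(ii)}] Every finite subset of $(0,\infty)$ is the set of critical scalings of some non-trivial $A\in C_0^\infty$.
\end{enumerate}
In both cases $\dim\Ker\D_{tA}=2$ at each critical scaling.
\end{thm}

\begin{cor}
Let $n(1)\le n(2)\le\dots$ be non-negative integers with $n(T)=O(T^{3-\epsilon})$ for some $\epsilon>0$. There is a potential as in Theorem \ref{thm:main}(i) with $N_A(T)=2n(T)$ for every positive integer $T$.
\end{cor}

So every power law $T^\gamma$ with $0\le\gamma<3$ occurs, and $N_A$ may also oscillate between different powers. By \eqref{eq:ET} the exponent $3$ cannot be raised. Taking the empty set in (ii) recovers the existence of localised fields without critical scalings, proved in \cite{E4}.

The proof needs a way to create many zero modes at little cost, and a way to remove all the others. The first is supplied by the next result. A critical scaling $t$ is \emph{simple} if $\Ker\D_{tA}$ is spanned by one spinor $\psi$ and $\ipd{\psi}{\sigma.A\psi}\neq0$. By the \emph{half turn} we mean the rotation by $\pi$ about the $x_3$-axis.

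\begin{thm}\label{thm:create}
There is a smooth potential $A_*$, supported in the ball $|x|<8$, with the following property. Let $\epsilon>0$ and $n\ge1$, let $T$ be sufficiently large, and let $\cT\subset[T,T+T^{1-\epsilon}]$ have at most $T^{3-\epsilon}$ elements. Then there is a smooth potential $A$, supported in the same ball and invariant under the half turn, such that $\|A-A_*\|_{C^n}\le T^{-n}$ and every $t\in\cT$ is a simple critical scaling of $A$.
\end{thm}

\begin{rem}
The class of fields matters. If we only ask that $A\in L^3$, many critical scalings can be produced one at a time, using widely separated multiples of a single example. Because of the threshold for $\|B\|_{3/2}$, that device requires $\sum t_j^{-3/2}<\infty$ once $B\in L^{3/2}$. In Theorem \ref{thm:create} all the zero modes are carried by one flux tube.
\end{rem}

\begin{rem}
The potential in Theorem \ref{thm:main}(i) does not in general have compact support. Theorem \ref{thm:create} shows that no bound $N_A(T)\le CT^\gamma$ with $\gamma<3$ holds locally uniformly on $C_0^\infty$. We do not know whether $N_A(T)/T^2$ can be unbounded for a single $A\in C_0^\infty$.
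\end{rem}

The potential $A_*$ is introduced in Section \ref{sec:sep}. It has two rotational symmetries, and one of its Fourier modes contains an approximate zero mode for every large $t$. The formula for this mode combines devices from \cite{AC} and \cite{LY}. In Section \ref{sec:flat} we make its error superexponentially small for $t$ near $T$, after which any loss of size $e^{CT}$ is harmless. In Section \ref{sec:poles} we produce almost $T^3$ non-real eigenvalues of the pencil $t\mapsto\D_{tA}$; they resemble the strings of resonances in \cite{Z}. A perturbation which breaks the symmetry couples the approximate zero mode to these eigenvalues. Section \ref{sec:control} shows that the couplings can be chosen freely, by the duality method of control theory (\cite{L}). In Section \ref{sec:create} we choose them so as to place real eigenvalues at the points of $\cT$; compare eigenvalue placement for matrix pencils (\cite{GT}).

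Unwanted zero modes are removed in Section \ref{sec:even}. Even potentials belong to the symmetry class C of \cite{AZ}, in which a zero mode is a condition of codimension three, and we exploit this by a genericity argument in the spirit of \cite{U}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

\subsubsection*{Notation}

Inner products are antilinear in the first entry, while a dot denotes the bilinear product. In Sections \ref{sec:sep} to \ref{sec:create} we fix $n$ and $\delta\in(0,\frac1{20})$, take $T$ large, and put $\rho_j=T^{1-j\delta}$. The open disc in $\mathbb C$ with centre $T$ and radius $r$ is $D(r)$. We fix a set $\cT\subset[T,T+\rho_3]$ with $N\le T^{3-11\delta}$ elements. Positive constants $C$ and $c$ may depend on $n$ and $\delta$, but not on $T$, $\cT$ or the Fourier mode.

Given bounded linear functionals $\ell_1,\dots,\ell_P$ on a Hilbert space, there is a unit vector $w$ with
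\begin{equation}\label{eq:plank}
|\ell_j(w)|\ge cP^{-2}\|\ell_j\|\quad\text{for all }j.
\end{equation}
Indeed, a random unit vector in the span of the representing vectors has this property with positive probability.

\section{Separation of variables}\label{sec:sep}

Starting from cylindrical coordinates $(r,\theta,x_3)$, define $s\in[0,1)$ and $\varphi$ by $r+ix_3=(1+se^{i\varphi})/(1-se^{i\varphi})$. The Euclidean metric is conformal to
\[
g_0=ds^2+s^2d\varphi^2+\tfrac14(1-s^2)^2d\theta^2,
\]
and $4(1+s^2)^{-2}g_0$ is the round metric on $\mathbb S^3$. For $A\in C_0^\infty$, multiplication by the conformal factor identifies zero modes on $\R^3$ with zero modes on $\mathbb S^3$ (\cite[Theorem 8.7]{ES}). It preserves $\ipd{\psi}{\sigma.A\psi}$.

Use the coordinate frame of $g_0$ and absorb the square root of the volume density into the spinor. The zero mode equation becomes $(H-t\cA)y=0$, for $L^2$ spinors on $(0,1)\times\mathbb T^2$ which are antiperiodic in both angles. We give $\mathbb T^2$ measure one. Here $\cA$ is a traceless Hermitian matrix function, and every such function which is smooth and compactly supported arises from a real potential. The operator $H$ is the Dirac operator of $\mathbb S^3$ multiplied on both sides by a bounded function with bounded inverse. So $H$ is self-adjoint with compact inverse. On the Fourier mode $e^{il\varphi+im\theta}$, where $k=(l,m)\in(\Z+\frac12)^2$, ellipticity gives $\|H^{-1}\|\le C/|k|$.

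If $A=\alpha(s)\,d\varphi+\beta(s)\,d\theta$ then $H-t\cA$ acts on the mode $k$ as $J(\partial_s-M_k)$, where $J=-i\sigma_2$ and
\[
M_k(s,t)=w_3\sigma_3+w_1\sigma_1,\qquad w_3=\frac{l-t\alpha}{s},\qquad w_1=\frac{2(m-t\beta)}{1-s^2}.
\]
Both endpoints are limit point. Let $y_k^-$ and $y_k^+$ be the solutions of $y'=M_ky$ which are square integrable near $0$ and $1$ respectively, and let $W_k(t)$ be their Wronskian. Our potentials will vanish for $s\ge\frac34$. There we take $y_k^+$ real and independent of $t$, with $|y_k^+(\frac34)|=1$. For $l>0$ we take $y_k^-\sim s^l(1,0)$ as $s\to0$. Then $W_k$ is entire.

Real solutions satisfy $(y_1y_2)'=w_1|y|^2$ and $(y_1^2-y_2^2)'=2w_3|y|^2$. For $y=y_k^+$ with $l>0$ it follows that
\begin{equation}\label{eq:right}
0<|y_1(\tfrac34)|\le|y_2(\tfrac34)|\qquad\text{and}\qquad\int_{3/4}^1|y|^2\,ds\le1.
\end{equation}
For any solution the ratios $r=y_2/y_1$ and $q=y_1/y_2$ satisfy
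\begin{equation}\label{eq:ric}
r'=-2w_3r+w_1(1-r^2),\qquad q'=2w_3q+w_1(1-q^2).
\end{equation}

Let $k_0=(\frac12,\frac12)$. When $t=0$ write $y_{k_0}^-=Re$, where $R>0$ and $e=(\cos\vartheta,\sin\vartheta)$, and put $e^\perp=Je$. Fix $s_0<10^{-3}$ so small that $\vartheta$ and $s^{-1/2}R$ extend holomorphically to $|s|\le10s_0$. From \eqref{eq:ric},
\begin{equation}\label{eq:theta}
\tan\vartheta=\tfrac12s+\tfrac3{16}s^3+\cdots,\qquad s^{-1}(1-s^2)\tan2\vartheta=1-\tfrac38s^2+\cdots.
\end{equation}
Let $\Sigma$ and $\Sigma^\perp$ be the matrices which equal $\sigma_3$ and $\sigma_1$ in the basis $e,e^\perp$.

We define $A_*$ by taking
\[
\alpha=2s^2\cos2\vartheta,\qquad\beta=s(1-s^2)\sin2\vartheta\qquad\text{for }s\le8s_0,
\]
and extending smoothly so that the following hold:
\begin{itemize}
\item $|\beta|\le\min\{\alpha,s_0\}$, and $\beta=0$ for $s\ge9s_0$;
\item $0<\alpha\le1$ on $(0,\frac34)$, and $\alpha=0$ for $s\ge\frac34$;
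\item $\alpha=1$ on $[\frac13,\frac23]$, and $\alpha\le\frac14$ outside $(\frac14,\frac7{10})$.
\end{itemize}
As $\vartheta$ is odd, $A_*$ is smooth on $\R^3$. It is supported in $|x|\le7$.

For $s\le8s_0$ we have $M_k(s,t)=M_k(s,0)-2ts\Sigma$. Hence
\[
\psi_t=e^{-ts^2}R\,e
\]
solves the equation for the mode $k_0$, \emph{for every $t$}. In a general mode, writing $y=\eta_1e+\eta_2e^\perp$ gives
\begin{equation}\label{eq:frame}
\eta_1'=(p_k-2ts)\eta_1+(n_k+2\vartheta')\eta_2,\qquad\eta_2'=n_k\eta_1-(p_k-2ts)\eta_2,
\end{equation}
where $p_k=e.M_k(s,0)e$ and
\[
n_k=-(l-\tfrac12)\frac{\sin2\vartheta}{s}+(2m-1)\frac{\cos2\vartheta}{1-s^2}.
\]
We have $p_{k_0}=R'/R$ and $n_{k_0}=0$. By \eqref{eq:theta} the two functions making up $n_k$ are linearly independent, so $\sup_{|s|\le s_0}|n_k|\ge c$ for $k\ne k_0$.

Set $I_1=[s_0,2s_0]$, $I_2=[4s_0,5s_0]$ and $I_3=[6s_0,\sqrt{37}s_0]$. We make three changes to $A_*$, all of which preserve both rotational symmetries.
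\begin{enumerate}
\item[(a)] We subtract $tT^{20-K}\chi(T^{20}(s-a))$ from $w_1$, for $a=a_1=\frac25$ and for $a=a_2=\frac35$. Here $K=21(n+2)$, and $\chi\in C_0^\infty(0,1)$ is non-negative with integral $1$. We call these two terms \emph{reflectors}.
\item[(b)] We subtract $tv_0\Sigma^\perp$ from $M_k$, with $v_0\in C_0^\infty(I_3)$ chosen in Section \ref{sec:flat}.
\item[(c)] We subtract $t\gamma\Sigma$ from $M_k$, with $\gamma\in C_0^\infty(I_2)$ chosen in Section \ref{sec:control}.
\end{enumerate}
The functions $v_0$ and $\gamma$ will be real, with $C^n$ norms at most $e^{-cT}$. The total change is then $o(T^{-n})$ in $C^n$. From now on $\cA$, $y_k^\pm$ and $W_k$ refer to the modified potential.

\section{A flat eigenvalue}\label{sec:flat}

For a compact interval $I\subset(0,8s_0)$ put $u=s^2-\min_Is^2$ and $\eta=\max_Iu$, and define
\[
L_v(t)=\int_IvR^2e^{-2tu}\,ds.
\]

\begin{lem}\label{lem:moment}
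Let $1\le d,r\le T$, and let $h$ be holomorphic on $D(r)$ and real on the real axis. There is a real $v\in C_0^\infty(I)$, depending linearly on the first $d$ Taylor coefficients of $h$ at $T$, such that $L_v-h$ vanishes to order $d$ at $T$ and
\[
\|v\|_{C^n}\le T^n(CT/r)^de^{2\eta T}\sup|h|.
\]
\end{lem}

\begin{proof}
Take $vR^2e^{-2Tu}ds=\chi(u/\eta)P(u)\,du$, with $P$ a polynomial of degree less than $d$. We need $\int\chi(u/\eta)P(u)u^j\,du=(-2)^{-j}h^{(j)}(T)$ for $j<d$. The right hand side is at most $(T/r)^d\sup|h|$. The matrix of this system is a Gram matrix. It is bounded below by $C^{-d}$, since the coefficients of a polynomial of degree less than $d$ are at most $C^d$ times its $L^2$ norm on a fixed interval.
\end{proof}

Let $\zeta(s,t)=\eta_2/\eta_1$ be the ratio of the components of $y_{k_0}^+$ in the basis $e,e^\perp$.

\begin{prop}\label{prop:flat}
We can choose $v_0$ so that, for every choice of $\gamma$, the function $\zeta(3s_0,t)$ is holomorphic and bounded by $e^{-cT\log T}$ on $D(\rho_1)$.
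\end{prop}

\begin{proof}
Let $t\in D(T/2)$ and follow $y_{k_0}^+$ to the left. By \eqref{eq:right} the ratio $r$ is a fixed finite number at $s=\frac34$. On $[8s_0,\frac34]$, \eqref{eq:ric} gives
\[
-\frac{d}{ds}|r|\le(C-T\alpha/s)|r|+(C+4T|\beta|)(1+|r|^2),
\]
where $\alpha$ and $\beta$ are those of $A_*$. Now $T\alpha$ is large outside a shrinking neighbourhood of $\frac34$. So $r$ stays bounded and $|r|\le1$ at $s=\frac23$. This bound persists down to $8s_0$, because $|\beta|\le9s_0\alpha/s$. Thus $|\zeta(8s_0,t)|\le2$.

For $s\le8s_0$, \eqref{eq:frame} and the changes (b) and (c) give
\begin{equation}\label{eq:zeta}
\zeta'=2\bigl(t(2s+\gamma)-R'/R\bigr)\zeta-2\vartheta'\zeta^2-tv_0(1-\zeta^2).
\end{equation}
We use Lemma \ref{lem:moment} on $I_3$, for which $\eta=s_0^2$. By \eqref{eq:zeta} we have $|\zeta|\le Ce^{-27\eta T}$ at the right end of $I_3$. On $I_3$ the function $\tilde\zeta=R^2e^{-2tu}\zeta$ satisfies
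\[
\tilde\zeta'=-tv_0R^2e^{-2tu}+O(Te^{3\eta T}|\tilde\zeta|^2).
\]
If $\|v_0\|_{C^n}\le e^{-20\eta T}$ it follows that
\[
\tilde\zeta(6s_0,t)=t\bigl(L_{v_0}(t)-h_{v_0}(t)\bigr),\qquad|h_{v_0}|\le e^{-26\eta T}.
\]
The function $h_{v_0}$ is holomorphic on $D(T/2)$, real on the real axis and continuous in $v_0$.

Apply Lemma \ref{lem:moment} to $h_{v_0}$ with $d=\lfloor cT\rfloor$. If $c$ is small, the result has norm at most $e^{-20\eta T}$ and lies in a fixed finite dimensional space. Brouwer's theorem gives a fixed point $v_0$. For this choice $\zeta(6s_0,\cdot)$ is bounded by $1$ on $D(T/2)$ and vanishes to order $d$ at $T$. It is therefore at most $(2T^{-\delta})^d$ on $D(\rho_1)$. By \eqref{eq:zeta}, $|\zeta|$ decreases as $s$ decreases from $6s_0$ to $3s_0$.
\end{proof}

\section{Non-real eigenvalues}\label{sec:poles}

\begin{prop}\label{prop:poles}
There is a set $\cP\subset D(2\rho_2)\cap\{\im t\ge\rho_3/2\}$, consisting of zeros of Wronskians $W_k$ with $k\ne k_0$ and $m\in\frac12+2\Z$, with the following properties. Its points are at least $T^{-4}$ apart. Every disc of radius $\rho_3-1$ centred in $\overline{D(\rho_2)}$ contains at least $cT^{3-10\delta}$ points of $\cP\cup\overline{\cP}$.
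\end{prop}

\begin{proof}
Let $|l-T|\le2\rho_2$ and $0<m\le\rho_4$ with $m\in\frac12+2\Z$. Put $\mu=l-t$ and $L=\log(a_2/a_1)$. We consider $t$ in the rectangle
\[
|\re\mu|\le2KL^{-1}\log T,\qquad\rho_3/4\le\im t\le3\rho_2.
\]

\emph{Approximate diagonalisation.} Work on $[\frac15,\frac34]$ and omit the reflectors for the moment. Then $w_1$ is real and $O(\rho_4)$, while $|w_3|\ge c\rho_3$ and $\re w_3\ge-C\log T$. Define $r_0=0$ and
\[
r_{j+1}=\frac{w_1(1-r_j^2)-r_j'}{2w_3}.
\]
Each differentiation costs a factor $CT^{3\delta}$. By induction, $r_{j+1}-r_j=O(T^{-2j\delta}w_1/w_3)$. So for any fixed $K'$, finitely many steps give a function $r$ which satisfies the first equation in \eqref{eq:ric} up to $O(T^{-K'})$. In the same way we get an approximate solution $q$ of the second. Both are holomorphic in $t$ and polynomial in $m$, and
\begin{equation}\label{eq:rq}
r,\;-q=\frac{w_1}{2w_3}\bigl(1+O(T^{-2\delta})\bigr).
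\end{equation}
This estimate also holds for complex $|m|\le2\rho_4$.

Write a solution as $y=c_1(1,r)+c_2(q,1)$ and let $z=c_2/c_1$. Away from the reflectors,
\[
z'=-\kappa z+O(T^{-K'})(1+|z|^2),\qquad\kappa=2w_3+w_1(r-q).
\]
Computing $(|r|^2)'$ and $(|q|^2)'$ from \eqref{eq:ric} gives
\begin{equation}\label{eq:rekappa}
\re\kappa=2\re w_3\Bigl(1+\frac{|r|^2}{1-|r|^2}+\frac{|q|^2}{1-|q|^2}\Bigr)+\frac12\Bigl(\log\frac{1-|q|^2}{1-|r|^2}\Bigr)'+O(T^{-K'}).
\end{equation}
The integral of $\re\kappa$ over any interval is thus at least $-C\log T$. Over $[\frac15,\frac14]$ and $[\frac7{10},\frac34]$ it is at least $cT$, and over $[a_1,a_2]$ it is $O(\log T)$. These constants do not depend on $K'$.

\emph{The eigenvalue condition.} For $s\le\frac14$ we have $\re w_3\ge2T$ and $|w_1|\le T$. So \eqref{eq:ric} shows that $|y_2/y_1|\le\frac12$ for $y_k^-$ at $s=\frac15$. It follows that $z=O(T^{C-K'})$ for $y_k^-$ at $a_1$. By \eqref{eq:right}, the same bound holds for $1/z$ for $y_k^+$ just to the right of the second reflector. We take $K'$ so large that errors of this size can be absorbed below.

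In the basis $(1,r),(q,1)$ the off-diagonal entries of $\sigma_1$ are $(1-r^2)/(1-rq)$ and $(1-q^2)/(1-rq)$. Let $b_1$ be the first evaluated at $a_1$, and $b_2$ the second evaluated at $a_2$. After crossing the reflectors we have
\[
z=-tT^{-K}b_1(1+O(T^{-19}))\ \text{ for }y_k^-,\qquad1/z=tT^{-K}b_2(1+O(T^{-19}))\ \text{ for }y_k^+.
\]
Hence $W_k(t)=0$ if and only if $\Theta_k(t)+O(T^{-19})\in i\pi(2\Z+1)$, where the error is holomorphic in $t$ and
\[
\Theta_k(t)=\int_{a_1}^{a_2}\kappa\,ds-\log(t^2T^{-2K}b_1b_2).
\]

On $[a_1,a_2]$ we have $w_3=\mu/s$. So \eqref{eq:rq} and Cauchy's estimates give $\Theta_k'=-2L+o(1)$. By \eqref{eq:rekappa},
\begin{equation}\label{eq:reTheta}
\re\Theta_k=2L\re\mu-2\log|tT^{-K}|+X\re\mu+Y+O(T^{-K'}).
\end{equation}
Here $X$ is the integral of $2s^{-1}\bigl(|r|^2/(1-|r|^2)+|q|^2/(1-|q|^2)\bigr)$. The term $Y$ is a smooth function of the values of $r$ and $q$ at $a_1$ and $a_2$, which vanishes to second order at the origin. Both are $O(T^{-2\delta})$. Applying Cauchy's estimates in $m$ to \eqref{eq:rq} we also get
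\begin{equation}\label{eq:dm}
\partial_mX\ge cm|\mu|^{-2},\qquad|\partial_mY|\le Cm|\mu|^{-2}.
\end{equation}

\emph{Counting.} By \eqref{eq:reTheta} the zeros lie within $o(1)$ of the line
\[
\re t=l+(K-1)L^{-1}\log T.
\]
By Rouch\'e's theorem they form a string along this line with spacing $\pi/L+o(1)$. Let $\cP$ consist of all these zeros which lie in $D(2\rho_2)\cap\{\im t\ge\rho_3/2\}$.

Suppose that two zeros from different modes are within $T^{-4}$ of each other. The two modes must have the same $l$, so they have different $m$. At either zero, both values of $\re\Theta_k$ are $O(T^{-4})$. But $\re\mu\le-c\log T$, so \eqref{eq:reTheta} and \eqref{eq:dm} show that these values differ by at least $T^{-2}$. This contradiction proves the separation.

Finally, each of the discs in question contains a square of side $c\rho_3$ on which $|\im t|\ge\rho_3/2$. There are at least $c\rho_3$ values of $l$ and $c\rho_4$ values of $m$ which each contribute $c\rho_3$ points to this square.
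\end{proof}

\section{Resolvent bounds and control}\label{sec:control}

If $C_0$ is large then $\|(H-t\cA)^{-1}\|\le1$ on the modes with $|k|>C_0T$, for $|t|\le2T$. On a mode with $l<0$ and for $t\in D(4\rho_1)$, the bound $|\beta|\le2\alpha$ gives
\[
\re\ipd{\sigma_1y}{(H-t\cA)y}\ge\int(-\re w_3-|\im w_1|)|y|^2\,ds\ge\tfrac12\|y\|^2.
\]
So the resolvent is bounded on these modes as well. We call the remaining modes, other than $k_0$, \emph{active}.

Consider functions $F$, depending on $T$, which are holomorphic on $|s|<10s_0$. We say that $F$ is \emph{visible} if $|F|\le e^{CT}$ and $\sup_{|s|\le s_0}|F|\ge e^{-CT}$. By the two constants theorem, the second condition is equivalent to a lower bound $e^{-CT}$ for the supremum on any other fixed disc inside $|s|<9s_0$, or for the $L^2$ norm on any fixed subinterval of $(0,8s_0)$. A product of two visible functions is visible. Indeed, by the Poisson-Jensen inequality the mean of $\log|F|$ over $|s|=2s_0$ is at least $-CT$.

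For $s\le5s_0$, and before the change (c) is made, put
\[
U_1=s^{-l}e^{-ts^2}e.y_k^-,\qquad U_2=s^{-l}e^{-ts^2}e^\perp.y_k^-.
\]
These functions extend holomorphically to $|s|<10s_0$.

\begin{lem}\label{lem:visible}
Let $k$ be active. Let $\nu$ be a functional of norm one on $H^\infty(D(2\rho_1))$ which annihilates all multiples of a polynomial of degree $d\le CT/\log T$ with zeros in $D(\rho_1)$. Then $\nu(U_1)$ and $\nu(U_2)$ are visible functions of $s$.
\end{lem}

\begin{proof}
The function $Y=s^{-l}y_k^-$ satisfies
\[
Y(s)=\begin{pmatrix}1\\0\end{pmatrix}+\int_0^s\begin{pmatrix}1&0\\0&(s'/s)^{2l}\end{pmatrix}\Bigl(\frac{2m\sigma_1}{1-s'^2}-2ts'\Sigma(s')\Bigr)Y(s')\,ds'.
\]
Gronwall's inequality along rays gives the upper bounds. Each factor of $t$ comes with two powers of $s$, so the coefficient $c_j(t)$ of $s^{2j}$ in $U_1$ is a polynomial of degree at most $j$.

Let $\tau=T^{10}$ and suppose that $|t|\le\tau$ and $|s|^2\le T/\tau$. Replacing the bracket by $-2ts'\sigma_3$ gives the solution $e^{-ts^2}(1,0)$. Gronwall's inequality for the difference yields
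\[
|U_1-e^{-2ts^2}|\le CT|s|\,e^{2|t||s|^2}.
\]
Cauchy's estimate on the circle $|s|^2=j/(2\tau)$ and Stirling's formula then give
\[
j!\,(-2\tau)^{-j}c_j(t)=(t/\tau)^j+O(T^{-3})\qquad\text{for }|t|\le\tau,\ j<d.
\]
Thus the matrix which expresses these polynomials in the basis $(t/\tau)^j$ is within $\frac12$ of the identity.

The value of $\nu$ on a function equals its value on the Hermite interpolant at the $d$ zeros. Newton's formula for the interpolant gives $1\le T^{Cd}\max_{j<d}|\nu(t^j)|$. Hence $\max_{j<d}|\nu(c_j)|\ge T^{-Cd}\ge e^{-CT}$, and $\nu(U_1)$ is visible.

By \eqref{eq:frame} we have $U_2'+(p_k+l/s)U_2=n_kU_1$, and the coefficients here do not depend on $t$. So the same equation holds after applying $\nu$. Its right hand side is then a product of visible functions. Cauchy's estimates show that $\nu(U_2)$ is visible.
\end{proof}

\begin{lem}\label{lem:anchor}
We can choose $\gamma$ so that $|W_k(t)|\ge e^{-CT}$ for all active $k$ and all $t\in\cT\cup\{T\}$.
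\end{lem}

\begin{proof}
Fix $k$ and $t$, and start with $\gamma=0$. Let $\eta_j^\pm$ be the components of $y_k^\pm$ in the basis $e,e^\perp$. Then $W_k=\eta_1^-\eta_2^+-\eta_2^-\eta_1^+$, and its derivative with respect to $\gamma$ is the functional
\[
\gamma\mapsto-t\int\gamma\,S\,ds,\qquad S=\eta_1^-\eta_2^++\eta_2^-\eta_1^+.
\]
Apply Lemma \ref{lem:visible} with $\nu$ equal to evaluation at $t$. It shows that $U_1U_2$ is visible. So both $|\eta_j^-|$ are at least $e^{-CT}$ at some point in the middle third of $I_2$. Also $|y_k^+|\ge e^{-CT}$ there, by Gronwall's inequality. Hence $|W_k|+|S|\ge e^{-CT}$ at that point, while $|S'|\le e^{CT}$.

There are $O(T^5)$ pairs $(k,t)$. Applying \eqref{eq:plank} in $H_0^{n+1}(I_2)$, we find a smooth $\gamma_1$ of bounded norm and a constant $C_1$ such that, for $\gamma=\tau\gamma_1$ and every pair,
\[
|W_k|+|\partial_\tau W_k|\ge e^{-C_1T}\text{ at }\tau=0,\qquad|\partial_\tau W_k|+|\partial_\tau^2W_k|\le e^{C_1T}\text{ for }|\tau|\le1.
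\]
For each pair, the set of $\tau\in[0,e^{-3C_1T}]$ with $|W_k|\le e^{-5C_1T}$ has measure $O(e^{-4C_1T})$. Choose $\tau$ outside all these sets.
\end{proof}

We now remove the flat eigenvalue from the problem. Let $\tilde H$ be obtained from $H$ by restricting the mode $k_0$ to $0<s<3s_0$, with the boundary condition $e.y(3s_0)=0$. Set $G(t)=(\tilde H-t\cA)^{-1}$, and let $\mathcal Z$ be the set of its poles in $D(4\rho_1)$.

\begin{prop}\label{prop:res}
For each active $k$, $W_k$ has at most $CT/\log T$ zeros in $D(4\rho_1)$. The set $\mathcal Z$ consists of these zeros, so $\#\mathcal Z\le CT^3$. We have $\|G(t)\|\le e^{CT}$ if $t\in\cT$, or if $t\in D(2\rho_1)$ is at distance at least $T^{-10}$ from $\mathcal Z$.
\end{prop}

\begin{proof}
For $|t|\le2T$ and $s\le\frac34$, Gronwall's inequality gives $|y_k^\pm|\le e^{CT}s^{\mp l}$. So $|W_k|\le e^{CT}$, and the Green function is at most $e^{CT}/|W_k|$ for $s,s'\le\frac34$. Since $\cA$ vanishes for $s\ge\frac34$, two uses of the resolvent identity give $\|G\|\le e^{CT}/|W_k|$ on this mode. The same argument applies to the truncated mode $k_0$, where the Wronskian is $e^{-9ts_0^2}R(3s_0)$.

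The bound on the number of zeros follows from Lemma \ref{lem:anchor} and Jensen's formula on $D(T)$. Let $\pi_k$ be the monic polynomial with these zeros. The function $W_k/\pi_k$ has no zeros in $D(4\rho_1)$, is at most $e^{CT}$ there, and is at least $e^{-CT}$ at $T$. By Harnack's inequality it is at least $e^{-CT}$ on $D(2\rho_1)$. Finally $|\pi_k|\ge T^{-10\deg\pi_k}\ge e^{-CT}$ at distance $T^{-10}$ from $\mathcal Z$.
\end{proof}

The next choices are possible because $\#\mathcal Z\le CT^3$. All the contours are to stay at distance at least $T^{-10}$ from $\mathcal Z$.
\begin{itemize}
\item $\Gamma$ is a circle centred at $T$, with radius between $\rho_1/2$ and $\rho_1$.
\item $\Gamma^+$ bounds the part of its interior above a horizontal line of height between $1$ and $2$, and $\Gamma^-$ is the mirror image of $\Gamma^+$.
\item For $p\in\cP$, $\Delta_p$ is a closed disc centred at $p$, with radius between $T^{-6}$ and $2T^{-6}$.
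\end{itemize}

Put $\Pi=-\frac1{2\pi i}\oint_\Gamma G(z)\,dz$ and let $X$ be its range. This is the finite dimensional spectral subspace of the compact operator $\tilde H^{-1}\cA$ for the poles inside $\Gamma$. Let $Z$ be the inverse of that operator on $X$. Then $\Pi\cA$ is the spectral projection onto $X$, and
\begin{equation}\label{eq:pencil}
G(z)-(Z-z)^{-1}\Pi\ \text{is holomorphic inside }\Gamma,\qquad G(z)\cA x=(Z-z)^{-1}x\quad(x\in X).
\end{equation}
Define $\Pi^\pm$ and $X^\pm$ in the same way from $\Gamma^\pm$. As $G(z)^*=G(\bar z)$, we have $\Pi^*=\Pi$ and $(\Pi^-)^*=\Pi^+$. In particular the form $\ipd{x}{\cA x'}$ vanishes identically on $X^+$ and on $X^-$.

Regard $\psi_z$ as a spinor in the mode $k_0$. For a complex function $g$ on $I_1\times\mathbb T^2$ put
\[
\cB g=-\frac1{2\pi i}\oint_\Gamma z\,G(z)\,gJ\psi_z\,dz\in X.
\]

\begin{prop}\label{prop:control}
The map $\cB$ has a linear right inverse $\cR:X\to C_0^\infty(I_1\times\mathbb T^2)$ with $\|\cR x\|_{C^n}\le e^{CT}\|x\|$. It sends the mode $k$ to the mode $k-k_0$.
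\end{prop}

\begin{proof}
We can work in a single active mode. Let $w$ have compact support in $(0,1)$. By variation of constants, $G(z)w=\phi(z)y_k^-+y(z)$, where $W_k\phi$ and $y$ are pointwise entire in $z$. Define $\nu(h)=-\frac1{2\pi i}\oint_\Gamma zh(z)\phi(z)\,dz$. Then
\[
\cB^*w=s^lR\,\nu(U_2),\qquad\Pi w=\nu(y_k^-/z).
\]
Fix a non-negative, non-trivial $\chi_1\in C_0^\infty(I_1)$. By Lemma \ref{lem:visible} and Proposition \ref{prop:res},
\[
\|\nu\|\le e^{CT}\|\chi_1^{1/2}\cB^*w\|,\qquad\|\cB^*w\|_{C^n}\le e^{CT}\|\nu\|.
\]
Also $|\Pi w|\le e^{CT}\|\nu\|$ for $s\le\frac34$. For $s\ge\frac34$ any element of $X$ is a multiple of $y_k^+$, so \eqref{eq:right} gives $\|\Pi w\|\le e^{CT}\|\nu\|$. By density,
\[
\|\Pi w\|\le e^{CT}\|\chi_1^{1/2}\cB^*w\|\quad\text{and}\quad\|\cB^*w\|_{C^n}\le e^{CT}\|w\|\qquad\text{for all }w.
\]
If $x\in X$ then $\|x\|^2=\ipd{x}{\Pi\cA x}\le C\|\Pi x\|\|x\|$. Thus $\cB\chi_1\cB^*\ge e^{-CT}$ on $X$, and we can take $\cR=\chi_1\cB^*(\cB\chi_1\cB^*)^{-1}$.
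\end{proof}

\section{Creating zero modes}\label{sec:create}

The points of $\cP$ are numerous enough to control rational functions with poles in $\cT$.

\begin{lem}\label{lem:sample}
Let $Q(z)=\sum_{t\in\cT}\bigl(\mu_t(z-t)^{-1}+\mu_t'(z-t)^{-2}\bigr)$, with real coefficients. Then
\[
\max_{\partial D(\rho_2)}|Q|\le e^T\max_{p\in\cP}\min_{\Delta_p}|Q|.
\]
\end{lem}

\begin{proof}
Suppose that each $\Delta_p$ contains a point where $|Q|\le1$. By Proposition \ref{prop:poles} and the reality of $Q$, each disc of radius $\rho_3$ centred in $\overline{D(\rho_2)}$ contains $M=\lfloor cT^{3-10\delta}\rfloor$ such points which are at least $T^{-5}$ apart.

Let $m(r)=\log\max_{\partial D(r)}|Q|$, which is decreasing for $r>\rho_3$. The maximum principle for the numerator of $Q$ gives
\begin{equation}\label{eq:total}
m(\rho_2/2)-m(\rho_2)\le2N\log3<M.
\end{equation}
Let $\rho_2/2\le r\le\rho_2$, and let $z_0\in\partial D(r)$ be a point where the maximum is attained. Interpolate $Q$ at $j\le M$ of our points near $z_0$, and estimate the remainder on $|z-z_0|=4\rho_3$. This gives
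\[
e^{m(r)}\le T^{7j}+3^{-j}e^{m(r-4\rho_3)}.
\]
If $m(r)\ge T$, take $j=\min\{M,\lfloor m(r)/(8\log T)\rfloor\}$ to get $m(r-4\rho_3)\ge m(r)+j$. If $m(\rho_2)\ge T$ we can repeat this step $cT^\delta$ times. Each step either adds $M$ to $m$ or multiplies it by $1+c/\log T$, and this contradicts \eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:create}]
We may assume that $\epsilon$ is small and take $\delta=\epsilon/11$. We add to $\cA$ the matrix $V$ which, in the basis $e,e^\perp$, is
\[
V=\begin{pmatrix}v&\bar g\\g&-v\end{pmatrix}.
\]
Here $v\in C_0^\infty(I_1)$ is real, and $g\in C_0^\infty(I_1\times\mathbb T^2)$ has period $\pi$ in $\theta$. The resulting potential is invariant under the half turn.

Let $\psi_1=e^{-9ts_0^2}R(3s_0)$ and $\omega(t)=\psi_1^2\,\zeta(3s_0,t)$. By Proposition \ref{prop:flat}, $|\omega|\le\lambda^2$ on $D(\rho_1)$ for some $\lambda=e^{-cT\log T}$. We will have $\|V\|_{C^n}\le e^{CT}\lambda$. Use a subscript $V$ for the objects of Section \ref{sec:control} when they are formed with $\cA_V=\cA+V$. By Proposition \ref{prop:res} we have $G_V-G=O(\lambda^{1/2})$ on all our contours and on $\cT$. In particular, for $t\in\cT$ there are no zero modes with $m\in-\frac12+2\Z$. From now on we keep only the modes with $m\in\frac12+2\Z$.

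\emph{Step 1: a scalar equation.} Put $r_t=tV\psi_t$ and $u_t=\psi_t+G_V(t)r_t$. Wherever $G_V(t)$ exists, $u_t$ is, up to a factor, the only solution of the zero mode equation on the truncated domain when no condition is imposed at $3s_0$.

Let $u^0$ be the part of $u_t$ in the mode $k_0$. Then $e.u^0(3s_0)=\psi_1$. Integrating $(\psi_t.Ju^0)'$ gives $\psi_1\,e^\perp.u^0(3s_0)=-t\ipd{\psi_{\bar t}}{Vu_t}$. Therefore $u_t$ extends to a zero mode if and only if $f(t)=0$, where
\begin{equation}\label{eq:f}
f(t)=\omega(t)+t\int vR^2e^{-2ts^2}ds+\ipd{r_{\bar t}}{G_V(t)r_t}.
\end{equation}
For general $t$, extend $u^0$ by the multiple of $y_{k_0}^+$ which makes $e.u^0$ continuous. Then $(H-t\cA_V)u_t=-f(t)\psi_1^{-1}e\,\delta_{3s_0}$ in the mode $k_0$. Pairing this with $u_{t_0}$, for a real zero $t_0$ of $f$, gives $f'(t_0)=\ipd{u_{t_0}}{\cA_Vu_{t_0}}$. So it is enough to make every $t\in\cT$ a simple zero of $f$.

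\emph{Step 2: the poles of $f$.} Let
\[
\cB_V(v,g)=-\frac1{2\pi i}\oint_\Gamma G_V(z)r_z\,dz\in X_V,
\]
and denote this vector by $a$. Inside $\Gamma$, \eqref{eq:pencil} gives
\[
\ipd{r_{\bar t}}{G_V(t)r_t}=h_V(t)+\ipd{a}{\cA_V(Z_V-t)^{-1}a}
\]
with $h_V$ holomorphic. The function $h_V$ is the Cauchy integral of the left hand side over $\Gamma$, so $|h_V|\le e^{CT}\|V\|_\infty^2$ on $D(\rho_1/4)$.

For each $p\in\cP$ pick a unit eigenvector $x_p$ of $Z$ with eigenvalue $p$. By \eqref{eq:plank} there is a unit vector $w$ with $|\ipd{w}{x_p}|\ge T^{-C}$ for all $p$. Put $b=\lambda\Pi_V^-w$. Suppose that $a=b+x$ with $x\in X_V^+$. Since $\ipd{\cdot}{\cA_V\cdot}$ vanishes on $X_V^\pm$, for real $t$ we have
\begin{equation}\label{eq:sing}
\ipd{a}{\cA_V(Z_V-t)^{-1}a}=2\lambda\re\ipd{w}{(Z_V-t)^{-1}x}.
\end{equation}
The right hand side is \emph{linear} in $x$.

\emph{Step 3: interpolation.} Let $h$ be holomorphic on $\overline{D(\rho_2)}$ and real on the real axis. We claim that there is $x\in X_V^+$, with
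\begin{equation}\label{eq:xbound}
\|x\|\le e^{CT}\lambda^{-1}\sup_{D(\rho_2)}|h|,
\end{equation}
such that the sum of $h$ and \eqref{eq:sing} vanishes, with its derivative, at each point of $\cT$.

Consider a real linear combination of the $2N$ conditions. It maps $h$ to $\frac1{2\pi i}\oint_{\partial D(\rho_2)}Qh\,dz$, and it maps \eqref{eq:sing} to $2\lambda\re\ipd{w}{Q(Z_V)x}$, for some $Q$ as in Lemma \ref{lem:sample}. By duality and that lemma, it suffices to show that
\[
\sup_{x\in X_V^+,\ \|x\|\le1}|\ipd{w}{Q(Z_V)x}|\ge e^{-CT}\min_{\Delta_p}|Q|\qquad\text{for each }p\in\cP.
\]
We may assume that $Q$ has no zero in $\Delta_p$. Take
\[
x=-\frac1{2\pi i}\oint_{\partial\Delta_p}Q(z)^{-1}G_V(z)\cA_Vx_p\,dz.
\]
Then $\|x\|\le e^{CT}/\min_{\Delta_p}|Q|$ and $Q(Z_V)x=x_p+O(\lambda^{1/3})$. This proves the claim. It also shows that the linear system is surjective, so its solution of least norm depends continuously on $V$ and $h$.

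\emph{Step 4: a fixed point.} Let $E=\Pi\cA$. The spectral projection onto $X_V$ is $E+O(\lambda^{1/3})$, and $\cB_V(0,\cdot)=\cB+O(\lambda^{1/3})$. By Proposition \ref{prop:control},
\[
\cR_V=\cR\bigl(E\,\cB_V(0,\cR\,\cdot)\bigr)^{-1}E
\]
is a right inverse for $\cB_V(0,\cdot)$ on $X_V$, with norm at most $e^{CT}$. Choose $C_1$ so that $\|x\|\le\lambda$ and $\|v\|_{C^n}\le\lambda$ imply that the pair
\[
\bigl(v,\ \cR_V(b+x-\cB_V(v,0))\bigr)
\]
has $C^n$ norm at most $e^{C_1T}\lambda$. Given $V$ with $\|V\|_{C^n}\le e^{C_1T}\lambda$, we define a new pair $(v',g')$ as follows.

Let $d=\lfloor C_2T/\log T\rfloor$, with $C_2$ still to be chosen. Use Lemma \ref{lem:moment} on $I_1$ to choose $v'$ so that
\[
\tilde h=\omega+h_V+t\int v'R^2e^{-2ts^2}ds
\]
vanishes to order $d$ at $T$. Then $\|v'\|_{C^n}\le(CT^\delta)^de^{CT}\lambda^2\le\lambda$. Estimate the Taylor remainder of $\omega+h_V$ on $D(\rho_1/4)$, and that of the last term on $D(T/2)$. This gives
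\[
\sup_{\overline{D(\rho_2)}}|\tilde h|\le(CT^{-\delta})^de^{CT}\lambda^2,
\]
with $C$ independent of $C_2$.

Apply Step 3 to $h=\tilde h-\epsilon_0\prod_{t'\in\cT}(t-t')$, where $\epsilon_0>0$ is fixed so that the last term is at most $\lambda^3$ on $D(\rho_2)$. If $C_2$ is large, \eqref{eq:xbound} gives $\|x\|\le\lambda$. Put $g'=\cR_V(b+x-\cB_V(v',0))$.

The map $(v,g)\mapsto(v',g')$ is continuous. It takes our ball into itself, and its range lies in a finite dimensional space. So it has a fixed point. At this point $a=b+x$. By \eqref{eq:f} and \eqref{eq:sing}, $f(t)-\epsilon_0\prod(t-t')$ vanishes to second order on $\cT$. So every point of $\cT$ is a simple zero of $f$.
\end{proof}

\section{Even potentials}\label{sec:even}

We return to $\R^3$. Let $\cJ=\operatorname{sgn}\D_0$. For $A\in L^3$ put
\[
S_A=|\D_0|^{-1/2}\,\sigma.A\,|\D_0|^{-1/2},\qquad F_A(t)=\cJ-tS_A.
\]
The operator $S_A$ is compact and self-adjoint, with $\|S_A\|\le C\|A\|_3$.

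For bounded $A$, the map $\psi\mapsto|\D_0|^{1/2}\psi$ identifies $\Ker\D_{tA}$ with $\Ker F_A(t)$. The only point to check is that a solution $\psi\in L^3$ lies in $L^2$. To see this write $tA=A_1+A_2$, with $A_1\in C_0^\infty$ and $A_2$ small in $L^3$. Then $\D_0^{-1}\sigma.A_2$ is a contraction on both $L^2$ and $L^3$, while $\D_0^{-1}\sigma.A_1\psi\in L^2\cap L^3$.

By an \emph{eigenvalue} of $A$ we mean a complex $t$ for which $F_A(t)$ is not invertible. Multiplicities are those of the compact operator $\cJ S_A$. The eigenvalues are symmetric under conjugation. A real eigenvalue is semisimple if and only if $\ipd{\psi}{\sigma.A\psi}$ is non-degenerate on its kernel. In particular a simple critical scaling stays real under small perturbations.

\begin{lem}\label{lem:decouple}
Let $U$ run through a sequence of unitaries which commute with $\cJ$ and tend weakly to $0$. Let $S'$ and $S''$ be compact, with $\cJ-S'$ and $\cJ-S''$ invertible. Then
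\[
(\cJ-S'-US''U^*)^{-1}=(\cJ-S')^{-1}+U(\cJ-S'')^{-1}U^*-\cJ+o(1)
\]
in norm, uniformly on compact sets of such pairs.
\end{lem}

\begin{proof}
The operators $(\cJ-S')^{-1}-\cJ$ and $(\cJ-S'')^{-1}-\cJ$ are compact. Multiply out, and use the fact that $\|K'UK''\|+\|K''U^*K'\|\to0$ for compact $K'$ and $K''$.
\end{proof}

Define $\cC\psi(x)=\sigma_2\overline{\psi(-x)}$. This map is antiunitary, $\cC^2=-1$ and $\cC\D_A=-\D_{A(-\cdot)}\cC$. Suppose that $A$ is \emph{even}, meaning $A(-x)=A(x)$. Then $\cC$ anticommutes with $F_A(t)$ for real $t$, so kernels have even dimension.

Let $E$ be a two dimensional $\cC$-invariant space. The Hermitian operators on $E$ which anticommute with $\cC$ are the traceless ones. They form a three dimensional space $\mathfrak c(E)$, whose non-zero elements are invertible. For an even potential $V$, let $V|_E\in\mathfrak c(E)$ be the restriction to $E$ of the form $\ipd{\psi}{\sigma.V\psi}$.

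We call a critical scaling of an even $A$ a \emph{doublet} if its kernel $E$ has dimension two and $A|_E\ne0$. Its algebraic multiplicity is then two. Choose $Q\in\mathfrak c(E)\setminus\{0\}$, let $P$ be the projection onto $E$, and for even $A'$ near $A$ set
\begin{equation}\label{eq:Phi}
\Phi_t(A')=Q^{-1}-P(F_{A'}(t)+Q)^{-1}P\in\mathfrak c(E).
\end{equation}
Then $t$ is a doublet of $A'$ if and only if $\Phi_t(A')=0$. The derivative of $\Phi_t$ at $A$ is $V\mapsto-tQ^{-1}V|_EQ^{-1}$. A finite set of doublets, with kernels $E_j$, is \emph{regular} if the map $V\mapsto(V|_{E_j})_j$ takes the even potentials in $C_0^\infty$ onto $\prod_j\mathfrak c(E_j)$.

Fix a small ball $\cO$ centred at $(1,0,1)$. For a smooth potential $W$ supported in $\overline\cO$ put $\hat W=W+W(-\cdot)$. We will consider families
\[
A(W)=A+W^\sharp+\sum_i\gamma_i(W)V_i,
\]
with $W$ in an open set of such potentials. Here $W^\sharp$ is either $\hat W$ or the sum of $\hat W$ and its image under the half turn. The sum is finite, the $\gamma_i$ are smooth, and $A$ and the $V_i$ are even and in $C_0^\infty$.

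\begin{lem}\label{lem:indep}
Let $t_j(W)$ be finitely many distinct critical scalings of $A(W)$ which depend smoothly on $W$ and have kernels of constant dimension. Let $E_j(W)$ be smoothly varying two dimensional $\cC$-invariant subspaces of these kernels. Then, for a dense set of $W$, the map $V\mapsto(\hat V|_{E_j})_j$ takes $C_0^\infty(\cO)$ onto $\prod_j\mathfrak c(E_j)$.
\end{lem}

\begin{proof}
Given $h_j\in\mathfrak c(E_j)$, let $\varrho_j(x)$ be the matrix $\sum_{a,b}(h_j)_{ab}\psi_a(x)\psi_b(x)^*$, formed with an orthonormal basis of $E_j$. The tuple $(h_j)$ annihilates the range of our map if and only if $\sum_j\tr(\sigma\varrho_j)=0$ on $\cO$. We call such a tuple a \emph{relation}. Suppose that non-zero relations exist for all $W$ in an open set. On a smaller open set the space of relations has constant dimension, so we can choose a non-zero relation which is smooth in $W$.

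We differentiate it in a direction $\dot W$. After imposing finitely many linear conditions on $\dot W$, we may assume that the $t_j$, $\gamma_i$ and $h_j$ are stationary, and that the derivatives of the basis spinors are orthogonal to the kernels. On $\cO$ we then have $\dot\psi=t_jG_j(\sigma.\dot W\psi)$, up to a smoothing operator applied to $\dot W$. Here $G_j$ is a parametrix for $\D_{t_jA(W)}$, with principal symbol $\sigma.\xi/|\xi|^2$. So $\dot\varrho_j$ is obtained from $\dot W$ by a pseudodifferential operator of order $-1$, whose principal symbol is
\[
w\mapsto it_j|\xi|^{-2}\bigl(\sigma.(\xi\times w)\,\varrho_j+\varrho_j\,\sigma.(\xi\times w)\bigr).
\]
An operator which vanishes on a subspace of finite codimension has finite rank, so its principal symbol is zero. Hence $\sum_jt_j\tr\varrho_j=0$ on $\cO$.

This identity holds on an open set of $W$. Differentiating it in the same way gives $\sum_jt_j^2\tr(\sigma\varrho_j)=0$. Thus $(t_j^2h_j)$ is again a smooth relation. The $t_j^2$ are distinct, so by iterating we find that each $h_j$ is a relation by itself. Therefore $\tr(\sigma\varrho_j)=0$ and $\tr\varrho_j=0$, which means that $\varrho_j=0$ on $\cO$.

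If $h_j\ne0$, diagonalising it gives linearly independent zero modes with $\psi_1\psi_1^*=\psi_2\psi_2^*$ on $\cO$. On some smaller ball we then have $\psi_2=e^{i\phi}\psi_1\neq0$. The equation gives $\sigma.\nabla\phi\,\psi_1=0$, so $\phi$ is constant. This contradicts unique continuation.
\end{proof}

\begin{prop}\label{prop:pair}
Let $A\in C_0^\infty$ be invariant under the half turn and have simple critical scalings $t_1,\dots,t_N$. There is an even $A'\in C_0^\infty$ which has a regular set of doublets $t_1',\dots,t_N'$, with $t_j'$ as close to $t_j$ as we wish, and which satisfies
\[
\|A'\|_3+\|\nabla A'\|_{3/2}\le3(\|A\|_3+\|\nabla A\|_{3/2}).
\]
\end{prop}

\begin{proof}
The half turn acts on spinors by $\psi\mapsto\sigma_3\psi(-x_1,-x_2,x_3)$. This involution commutes with $F_A(t)$ and anticommutes with $\cC$. So $\cC$ exchanges its two eigenspaces. In the eigenspace containing the zero mode at $t_j$, this number is a simple eigenvalue of $A$ and is not an eigenvalue of $A(-\cdot)$.

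Let $A^y(x)=A(x-y)+A(-x-y)$, with $y$ far along the $x_3$-axis. Apply Lemma \ref{lem:decouple} in this eigenspace, on a small circle around $t_j$. It shows that $A^y$ has exactly one eigenvalue near $t_j$ there. This eigenvalue is simple, and hence real. Applying $\cC$ we see that it is a doublet of $A^y$.

The same reasoning shows that these doublets persist, and vary smoothly, under small even perturbations which are invariant under the half turn. By Lemma \ref{lem:indep}, an arbitrarily small perturbation of this type makes them regular.
\end{proof}

\begin{prop}\label{prop:remove}
Let $A\in C_0^\infty$ be even, with a regular set of doublets $\Lambda$ (possibly empty), and let $T>0$. There are arbitrarily small even perturbations of $A$ in $C_0^\infty$ for which $\Lambda$ is still a regular set of doublets and there is no other critical scaling in $(0,T]$. Their supports can be kept in a fixed compact set, even when the result is applied repeatedly.
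\end{prop}

\begin{proof}
Choose even potentials $V_i$ whose restrictions to the kernels $E_j$ form a basis of $\prod_j\mathfrak c(E_j)$. They remain a basis for nearby potentials. The implicit function theorem, applied to \eqref{eq:Phi}, gives a family $A(W)=A+\hat W+\sum\gamma_i(W)V_i$ for which $\Lambda$ remains a regular set of doublets.

Suppose that, for every small $W$, the potential $A(W)$ has a further critical scaling in $(0,T]$. Pass to an open set of $W$ on which the number of distinct eigenvalues in a fixed neighbourhood of $[0,T]$ is constant. These eigenvalues are then smooth in $W$. On a smaller open set one of them, say $t_0(W)\notin\Lambda$, is real and has a kernel of constant dimension. Let $E_0(W)$ be the span of $\psi$ and $\cC\psi$, where $\psi$ is a smoothly varying zero mode at $t_0(W)$.

By Lemma \ref{lem:indep} there is a $W$ at which the directions $V$ with $\hat V|_{E_j}=0$ for all $j\ne0$ produce every value of $\hat V|_{E_0}$. In such a direction the $\gamma_i$ are stationary. Differentiating the zero mode equation therefore gives
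\[
t_0\hat V|_{E_0}=-\dot t_0\,A(W)|_{E_0}.
\]
This confines $\hat V|_{E_0}$ to a line in a three dimensional space, which is a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We first explain how to combine two potentials. Let $A'$ and $A''$ be even and in $C_0^\infty$, with disjoint regular sets of doublets $\Lambda'$ and $\Lambda''$. By Proposition \ref{prop:remove} we may assume that $A'$ has no critical scaling in $\Lambda''$, and that $A''$ has none in $\Lambda'$. Put $A''_\tau(x)=\tau A''(\tau x)$. The corresponding unitary dilations commute with $\cJ$ and $\cC$, and they tend weakly to $0$ as $\tau\to0$.

Let $V'$ and $V''$ range over finite dimensional spaces chosen as in the proof of Proposition \ref{prop:remove}, and consider
\begin{equation}\label{eq:sum}
A'+V'+(A''+V'')_\tau.
\end{equation}
For $t\in\Lambda'$ form the matrix \eqref{eq:Phi} for this potential, using the $P$ and $Q$ which belong to $A'$. By Lemma \ref{lem:decouple} it converges to $\Phi_t(A'+V')$ as $\tau\to0$. After undoing the dilation, the corresponding statement holds for $t\in\Lambda''$. These functions are holomorphic in $(V',V'')$, so their derivatives converge too. The limiting map is a local diffeomorphism. So there are $V',V''\to0$ for which \eqref{eq:sum} has $\Lambda'\cup\Lambda''$ as a regular set of doublets.

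\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Theorem \ref{thm:create}, Proposition \ref{prop:pair} and multiplication by a constant give an even potential in $C_0^\infty$ with a regular doublet at any one prescribed point. Combining finitely many of these realises the given set as a regular set of doublets. (For the empty set, start with any non-trivial even potential.)

Now apply Proposition \ref{prop:remove} for $T=1,2,\dots$. Take the perturbations so small that they converge in $C_0^\infty$, and that their sum does not change the number of eigenvalues near any interval $[0,T]$ which has already been treated. The limit has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may assume that $\epsilon<1$ and, by (ii), that there are infinitely many intervals. Pick a point in each $\Omega_j$ and put $\epsilon'=\epsilon/20$. Divide the half line beyond some large number into consecutive windows $[T,T+T^{1-\epsilon'})$.

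For each window put $\kappa=T^{-2\epsilon'}$ and multiply its chosen points by $\kappa$. The resulting set lies in $[\kappa T,\kappa T+(\kappa T)^{1-\epsilon'}]$ and has at most $(\kappa T)^{3-\epsilon'}$ elements. Apply Theorem \ref{thm:create} to this set, multiply the potential by $\kappa$, and then apply Proposition \ref{prop:pair}. Treat the finitely many remaining points as in (ii).

We obtain even potentials $A_i\in C_0^\infty$ with regular sets of doublets $\Lambda_i$, such that $\bigcup_i\Lambda_i$ has exactly one point in each $\Omega_j$ and no other points. There are $O(T^{\epsilon'})$ windows between $T$ and $2T$, so
\[
\sum_i\bigl(\|A_i\|_3+\|\nabla A_i\|_{3/2}\bigr)<\infty.
\]
Choose $R_i\to\infty$ such that $R_i\|S_{A_j}\|\le\frac18$ for all $j>i$.

We combine the $A_i$ one at a time, as in \eqref{eq:sum}, to get potentials $A^{(i)}$ with regular sets of doublets $\Lambda_1\cup\dots\cup\Lambda_i$. After step $i$ we use Proposition \ref{prop:remove} to remove all other critical scalings in $(0,2R_i]$. We then fix a contour $\Gamma_i\subset\{|t|\le2R_i\}$ which surrounds $[0,R_i]$, avoids the eigenvalues, and encloses no eigenvalues other than prescribed doublets.

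For $j>i$ we have $\|F_{A_j}(t)^{-1}-\cJ\|\le CR_i\|A_j\|_3$ on and inside $\Gamma_i$. By Lemma \ref{lem:decouple}, at step $j$ we can take $\tau$ and all the corrections so small that the following hold.
\begin{itemize}
\item For each $i<j$, the number of eigenvalues inside $\Gamma_i$ is unchanged, and on $\Gamma_i$
\[
\|F_{A^{(j)}}(t)^{-1}-F_{A^{(j-1)}}(t)^{-1}\|\le CR_i\|A_j\|_3+2^{-j}.
\]
\item The $L^3$ norm of $A^{(j)}-A^{(j-1)}$, and the $L^{3/2}$ norms of its derivatives of orders $1$ to $j$, are at most $\|A_j\|_3+\|\nabla A_j\|_{3/2}+2^{-j}$.
\end{itemize}
The second condition can be met because dilation preserves $\|A_j\|_3$ and $\|\nabla A_j\|_{3/2}$, and makes the norms of higher derivatives small.

So $A^{(j)}$ converges to a potential $A\in L^3$ whose derivatives all lie in $L^{3/2}$. In particular $A$ is smooth and bounded. The inverses $F_{A^{(j)}}(t)^{-1}$ converge uniformly on each $\Gamma_i$. So the total multiplicity of the eigenvalues of $A$ inside $\Gamma_i$ is twice the number of prescribed points there. At each prescribed point the kernel of $F_A(t)$ has dimension at least two, by upper semicontinuity. These points therefore account for all the eigenvalues inside $\Gamma_i$. Since $R_i\to\infty$, the proof is complete.
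\end{proof}

\begin{thebibliography}{FLL}
\bibitem[AC]{AC} Y.~Aharonov and A.~Casher, \emph{Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field}, Phys. Rev. A \textbf{19} (1979).
\bibitem[AZ]{AZ} A.~Altland and M.~R.~Zirnbauer, \emph{Nonstandard symmetry classes in mesoscopic normal-superconducting hybrid structures}, Phys. Rev. B \textbf{55} (1997).
\bibitem[BE]{BE} A.~A.~Balinsky and W.~D.~Evans, \emph{On the zero modes of Pauli operators}, J. Funct. Anal. \textbf{179} (2001).
\bibitem[E1]{E1} D.~M.~Elton, \emph{New examples of zero modes}, J. Phys. A \textbf{33} (2000).
\bibitem[E2]{E2} D.~M.~Elton, \emph{The local structure of zero mode producing magnetic potentials}, Comm. Math. Phys. \textbf{229} (2002).
\bibitem[E3]{E3} D.~M.~Elton, \emph{Asymptotics for Erd\H{o}s-Solovej zero modes in strong fields}, arXiv:1505.06019.
\bibitem[E4]{E4} D.~M.~Elton, \emph{On the non-existence of zero modes}, arXiv:1712.06734.
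\bibitem[ELP]{ELP} D.~M.~Elton, M.~Levitin and I.~Polterovich, \emph{Eigenvalues of a one-dimensional Dirac operator pencil}, arXiv:1303.2185.
\bibitem[ET]{ET} D.~M.~Elton and N.~T.~Ta, \emph{Eigenvalue counting estimates for a class of linear spectral pencils with applications to zero modes}, J. Math. Anal. Appl. \textbf{391} (2012).
\bibitem[ES]{ES} L.~Erd\H{o}s and J.~P.~Solovej, \emph{The kernel of Dirac operators on $\mathbb S^3$ and $\R^3$}, Rev. Math. Phys. \textbf{13} (2001).
\bibitem[FL]{FL} R.~L.~Frank and M.~Loss, \emph{Which magnetic fields support a zero mode?}, J. Reine Angew. Math. \textbf{788} (2022).
\bibitem[FLL]{FLL} J.~Fr\"ohlich, E.~H.~Lieb and M.~Loss, \emph{Stability of Coulomb systems with magnetic fields I}, Comm. Math. Phys. \textbf{104} (1986).
\bibitem[GT]{GT} H.~Gernandt and C.~Trunk, \emph{Eigenvalue placement for regular matrix pencils with rank one perturbations}, arXiv:1604.06671.
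\bibitem[L]{L} J.-L.~Lions, \emph{Exact controllability, stabilization and perturbations for distributed systems}, SIAM Rev. \textbf{30} (1988).
\bibitem[LY]{LY} M.~Loss and H.-T.~Yau, \emph{Stability of Coulomb systems with magnetic fields III}, Comm. Math. Phys. \textbf{104} (1986).
\bibitem[M]{M} J.~Mederski, \emph{Critical curl extremals and the hyperbolic plane}, arXiv:2610.41804.
\bibitem[T]{T} C.~H.~Taubes, \emph{Asymptotic spectral flow for Dirac operators}, Comm. Anal. Geom. \textbf{15} (2007).
\bibitem[U]{U} K.~Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. \textbf{98} (1976).
\bibitem[WZ]{WZ} G.~Wang and M.~Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.
\bibitem[Z]{Z} M.~Zworski, \emph{Distribution of poles for scattering on the real line}, J. Funct. Anal. \textbf{73} (1987).
\end{thebibliography}

\end{document}
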